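# Temporal logics with arbitrary MSO modalities are in PSPACE over countable orders and over ordinals below ω₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Rabinovich proved that satisfiability of LTL(U,S) over the ordinals is PSPACE-complete. Rabinovich extended the upper bound to modalities definable in existential monadic second-order logic, over many classes of linear orders. We remove the restriction to the existential fragment. Every temporal logic with finitely many MSO-definable modalities is in PSPACE over the countable linear orders, over the rationals, and over the ordinals below $\omega_2$. In contrast, one such logic is EXPTIME-complete over the scattered orders of cardinality at most $\aleph_1$. We also sharpen the Demri–Rabinovich small-model bound to one with the optimal leading term, and to an exact bound for LTL(U).

## 1. Introduction

A *chain* is a linear order. An *MSO modality* $O$ is given by a monadic second-order formula $\mu_O(x,X_1,\dots,X_r)$ over $<$. The formula $O(\psi_1,\dots,\psi_r)$ holds at $x$ if $\mu_O$ holds of $x$ and the truth sets of the $\psi_i$.

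For a finite set $\mathcal O$ of modalities, $\mathrm{TL}(\mathcal O)$ is built from propositions, Boolean connectives and $\mathcal O$. The logic LTL(U,S) has the strict until and since. As in [6], formulas are represented as DAGs, so repeated subformulas count once.

### Previous results

Demri and Rabinovich [6] proved three things about LTL(U,S):

- Satisfiability over the class of ordinals is PSPACE-complete.
- Satisfiability over each fixed countable ordinal is in PSPACE.
- A satisfiable $\varphi$ has a model of length less than $\omega^{|\varphi|+2}$, where $|\varphi|$ counts subformulas and their negations.

Reynolds [13] proved PSPACE-completeness of LTL(U,S) over the reals.

The most general upper bound I know is Rabinovich's [12]. It gives PSPACE over all chains, and over many subclasses, for finitely many modalities whose graphs are definable in *existential* MSO.

For unrestricted MSO modalities, Gastin and Kuske [7] obtained PSPACE over ordinary words and Mazurkiewicz traces. Over countable ordinals the existential restriction is harmless, since Büchi's automata [2] reduce MSO to its existential fragment.

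Over countable chains there is no such collapse [3]. For example, "$X$ is well ordered" is not existentially definable in $\mathbb Q$, by compactness and Löwenheim–Skolem. Moreover, satisfiability over the ordinals with existential modalities reduces to countable models, whereas MSO modalities can force uncountability and speak about stationary sets.

### New results

Let $\mathcal K$ be the least isomorphism-closed class that contains the chains with at most one point and is closed under sums indexed by countable chains or by $\omega_1$. Define $\mathcal K^{\pm}$ by also allowing sums indexed by the reverse order $\omega_1^*$.

**Theorem 1.** Fix a finite set $\mathcal O$ of MSO modalities and an MSO sentence $\chi$. Satisfiability of $\mathrm{TL}(\mathcal O)$ over $\{L\in\mathcal K: L\models\chi\}$ is decidable in deterministic space $O(|\varphi|^3)$. In particular, it is in PSPACE over each of:

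- the class of countable chains;
- $\mathbb Q$;
- the class of countable ordinals;
- $\omega_1$;
- the class of ordinals below $\omega_2$.

By Löwenheim–Skolem, Theorem 1 implies the upper bound of [6] over all ordinals and that of [12] over all chains. PSPACE cannot be lowered, by the hardness result of [6].

The next theorem shows that, unless PSPACE = EXPTIME, Theorem 1 extends neither to $\mathcal K^\pm$ nor to all chains.

**Theorem 2.** If $\mathcal K$ is replaced by $\mathcal K^\pm$, the problem of Theorem 1 is in EXPTIME. There is a set of three MSO modalities for which satisfiability is EXPTIME-hard over every class containing all scattered chains of cardinality at most $\aleph_1$. For these modalities it is EXPTIME-complete over those scattered chains, and over $\mathcal K^\pm$.

A *temporal subformula* is one whose main connective is U or S. In the next theorem, as in [6], a model satisfies the formula at position $0$.

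**Theorem 3.** Let $\varphi\in$ LTL(U,S) have $n\ge2$ temporal subformulas and an ordinal model.

1. $\varphi$ has a model of length less than $\omega^{n-1}\cdot2$.
2. If $\varphi$ does not use S, it has a model of length at most $\Lambda_n=\omega^{n-1}+\omega^{n-2}+\dots+\omega+2$.

For every $n\geq 2$, some formula without S has $n$ temporal subformulas and shortest model of length exactly $\Lambda_n$.

For comparison, the exponent in the bound of [6] is at least $2n+4$. Finally, Theorem 1 and a known pumping lemma remove the countability hypothesis for fixed ordinals.

**Corollary 4.** For every ordinal $\alpha>0$, satisfiability of LTL(U,S) over $\alpha$ is in PSPACE.

### Method

As in [7, 12], a formula is treated as a conjunction of constraints of bounded size. As in [6, 12], polynomial space comes from a bound on the nesting of infinite operations.

The main new step is Theorem 10, which gives a linear nesting bound for full MSO types, including shuffles and $\omega_1$-products. It uses structural facts about Green's relations found in Colcombet and Sreejith [5]. Section 2 recasts classical material of Büchi [2] and Shelah [14].

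All proofs are in ZFC. I claim no upper bound for MSO modalities from $\omega_2$ on, where the monadic theory depends on set-theoretic assumptions [8].

## 2. Types and their products

We write MSO with set variables only. The atomic formulas are $X\subseteq Y$ and $X<Y$, the latter meaning that every element of $X$ precedes every element of $Y$.

A *word* is a possibly empty labelled chain. A word over $\{0,1\}^r$ is a chain with $r$ distinguished subsets. Its *$k$-type* is its class under agreement on formulas of quantifier rank at most $k$. We use the following standard facts [14].

- The set $M_{k,r}$ of $k$-types is finite.
- Two words have the same $(k+1)$-type iff every expansion of either word by one set has the same $k$-type as some expansion of the other.
- The $k$-type of a sum $\sum_{i\in I}u_i$ is determined by the $I$-indexed sequence of the $k$-types of the $u_i$.

Thus every word over $M=M_{k,r}$ has a *product* in $M$. This product is associative under arbitrary partitions into intervals.

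Throughout Sections 2 and 3, let $S=M^n$ with coordinatewise products. It is a finite monoid whose identity $1$ is the empty product.

Write $a^\omega$ and $a^{\omega^*}$ for the products of the constant words indexed by $\omega$ and $\omega^*$. For nonempty $P\subseteq S$, there is up to isomorphism a unique $\mathbb Q$-indexed word over $P$ in which every member of $P$ occurs densely. Its product is the *shuffle* $P^\eta$. Associativity gives the identities

$$a^\omega=aa^\omega=(a^p)^\omega\ \ (p\ge1),\qquad (xy)^\omega=x(yx)^\omega,\qquad (P^\eta)^\omega=P^\eta,$$

and their mirror images.

We use two published results.

**Fact A** ([14]; see also [3] and [1, Theorem 7.1(3)]). A submonoid of $S$ closed under $a^\omega$, $a^{\omega^*}$ and $P^\eta$ is closed under all products of countable words.

For a sequence $(s_i)_{i<\omega_1}$, let $s[\gamma,\delta)$ denote the product of the terms with $\gamma\le i<\delta$.

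**Fact B** (additive Ramsey theorem, [14, Theorem 1.1]). For every $\omega_1$-sequence in $S$ there are an unbounded $H\subseteq\omega_1$ and $e\in S$ such that $s[h,h')=e$ for all $h<h'$ in $H$.

Call a nonempty $P\subseteq S$ *stable* if $fg=f$ and $f^\omega=f$ for all $f,g\in P$.

**Lemma 5.** The product of a nonempty countable well-ordered word over a stable set is its first letter.

*Proof.* Induct on the length. The successor step is $fg=f$.

At a limit length, cut the word into $\omega$ shorter blocks. By induction this reduces the claim to an $\omega$-word $f_0f_1\cdots$. Some $g$ occurs infinitely often. Cutting before its occurrences at positive positions gives the product $f_0g^\omega=f_0$. ∎

**Lemma 6.** For every $\omega_1$-sequence in $S$ there is a club $C\subseteq\omega_1$ such that $\{s[\gamma,\delta):\gamma<\delta\text{ in }C\}$ is stable.

*Proof.* Take $H$ and $e$ from Fact B, and let $C$ be the set of limit points of $H$. If $h\in H$, $\gamma\in C$ and $h<\gamma$, then $s[h,\gamma)=e^\omega$.

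Given $\gamma<\delta$ in $C$, choose $h,h'\in H$ with $h<\gamma<h'<\delta$, and put $b=s[\gamma,h')$. Then $e^\omega b=e$ and $s[\gamma,\delta)=be^\omega$. For two elements of this form,

$$(be^\omega)(b'e^\omega)=bee^\omega=be^\omega,\qquad (be^\omega)^\omega=b(e^\omega b)^\omega=be^\omega.\qquad∎$$

**Lemma 7.** The product of an $\omega_1$-sequence with stable range depends only on its first term and on the set of values it takes stationarily often.

*Proof.* Stability and the set of stationary values are compatible with coordinate projections. So it suffices to treat $M_{k,r}$. We induct on $k$, for all $r$ simultaneously.

Let $(f_i)$ and $(g_i)$ have stable ranges, the same first term, and the same set $P$ of stationary values. Choose words $u_i$ and $v_i$ of types $f_i$ and $g_i$. Put $u=\sum u_i$ and $v=\sum v_i$, and write $u[\gamma,\delta)=\sum_{\gamma\le i<\delta}u_i$.

Suppose $k=0$. The failure of an atomic formula is witnessed by at most two points. So it fails in $u$ iff it fails in some $u[0,\gamma)$ with $0<\gamma<\omega_1$. All these words have type $f_0$ by Lemma 5. The same holds for $v$, and $f_0=g_0$.

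Suppose $k>0$, and expand $u$ by a set $X$. Apply Lemma 6 to the $(k-1)$-types of the expanded $u_i$, obtaining a club $C$. For $\gamma\in C$, let $\gamma^+$ be the next element of $C$, and let $f'_\gamma$ be the $(k-1)$-type of the expanded block $u[\gamma,\gamma^+)$. The unexpanded block has $k$-type $f_\gamma$ by Lemma 5.

Let $Q$ be the set of pairs $(f_\gamma,f'_\gamma)$ that occur stationarily often. Its set of first components is $P$.

Choose a club $D$ with $g_\delta\in P$ for all $\delta\in D$. Every stationary subset of $\omega_1$ splits into any finite number of stationary sets. We can therefore assign to each $\delta\in D$ a pair $(g_\delta,g'_\delta)\in Q$, using every member of $Q$ stationarily often. Discard initial parts of $C$ and $D$ so that their minima are positive and carry the same pair.

Now expand $v$ block by block.

- The block from $\delta\in D$ to the next element of $D$ has $k$-type $g_\delta$. Since $(g_\delta,g'_\delta)\in Q$, it has an expansion of $(k-1)$-type $g'_\delta$.
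- The block $v[0,\min D)$ has the same $k$-type $f_0$ as $u[0,\min C)$. Expand it to match the $(k-1)$-type of the expanded $u[0,\min C)$.

Reindex $(f'_\gamma)_{\gamma\in C}$ and $(g'_\delta)_{\delta\in D}$ by $\omega_1$. This does not affect stationarity, because the enumeration of a club has a club of fixed points. The two sequences have stable ranges, the same first term and the same stationary values. By induction their products agree, so the two expansions have the same $(k-1)$-type.

By symmetry, $u$ and $v$ have the same $k$-type. ∎

For stable $P$ and $f\in P$, let $\langle f,P\rangle$ be the product of any $\omega_1$-word over $P$ that begins with $f$ and uses every member of $P$ stationarily often. This is well defined by Lemma 7, and $\langle f,P\rangle\in fS$.

An *atom over* $B\subseteq S$ is an element presented in one of the forms

$$a^\omega,\qquad a^{\omega^*},\qquad P^\eta,\qquad \langle f,P\rangle,$$

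with $a\in B$ or $P\subseteq B$. Its *arguments* are $a$, or the members of $P$.

Fix $A\subseteq S$. Let $G_0$ be the submonoid generated by $A$. Let $G_{j+1}$ be the submonoid generated by $G_j$ and the atoms over $G_j$. Put $G=\bigcup_jG_j$.

**Lemma 8.** $G$ is the set of products of words over $A$ whose domain belongs to $\mathcal K$.

*Proof.* Each member of $G$ is such a product, by the closure properties of $\mathcal K$.

For the converse, it suffices to show that $G$ is closed under countable products and $\omega_1$-products. The first is Fact A.

Given an $\omega_1$-sequence in $G$, cut it along a club from Lemma 6. Each block has its product in $G$, and the products of the blocks between club points form a stable set. Let $P$ be the set of those that occur stationarily often. Choose a block with product $f\in P$, starting at $\gamma$. By Lemma 7 the whole product is $s[0,\gamma)\langle f,P\rangle$, which belongs to $G$. ∎

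## 3. A linear bound on nesting depth

All Green's relations are taken in the ambient monoid $S$, not in $G$. This matters because $M^n$ has short chains of $\mathcal J$-classes, while its submonoids need not.

Write $s\le_{\mathcal J}t$ if $s\in StS$. The equivalences $\mathcal J,\mathcal R,\mathcal L$ mean $SsS=StS$, $sS=tS$ and $Ss=St$ respectively, and $\mathcal H=\mathcal R\cap\mathcal L$. Every atom is $\le_{\mathcal J}$ each of its arguments. We use these standard properties of finite monoids.

- **(G1)** Suppose $s\mathrel{\mathcal J}t$. If $s\in tS$ then $s\mathrel{\mathcal R}t$. If $s\in St$ then $s\mathrel{\mathcal L}t$.
- **(G2)** The $\mathcal H$-classes within a $\mathcal J$-class have equal size. If $a^2\mathrel{\mathcal J}a$, the $\mathcal H$-class of $a$ is a group.
- **(G3)** If $a,b$ are $\mathcal J$-equivalent idempotents, then $a=xy$ and $b=yx$ for some $x,y$.

For a $\mathcal J$-class $J$, put

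$$\Omega=J\cap\{a^\omega:a\in J\},\qquad \Omega^*=J\cap\{a^{\omega^*}:a\in J\}.$$

The next lemma belongs to the structure theory in [5]. We include its proof.

**Lemma 9.** If $\Omega\cup\Omega^*\neq\emptyset$, every $\mathcal H$-class in $J$ is a singleton. All members of $\Omega$ are $\mathcal L$-equivalent, and all members of $\Omega^*$ are $\mathcal R$-equivalent.

*Proof.* Suppose $a,a^\omega\in J$. Since $a^\omega=a^2a^\omega$, we have $a^2\in J$. So the $\mathcal H$-class of $a$ is a group, with identity $e$, say.

Every $g$ in this group has $e$ as a power, so $g^\omega=e^\omega=a^\omega$. By (G1), $e=e^\omega y$ for some $y$. Hence

$$g=ge=gg^\omega y=e^\omega y=e.$$

Thus $a$ is idempotent, and by (G2) all $\mathcal H$-classes in $J$ are singletons.

If also $b,b^\omega\in J$, write $a=xy$ and $b=yx$ by (G3). Then $a^\omega=xb^\omega$, so $a^\omega\mathrel{\mathcal L}b^\omega$ by (G1). The statements for $\Omega^*$ are symmetric. ∎

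**Theorem 10.** If every strict chain of $\mathcal J$-classes of $S$ has at most $h$ members, then $G=G_{8h}$.

*Proof.* Fix a $\mathcal J$-class $J$. Let $V$ be the set of elements that lie in $J$ or $\mathcal J$-above it. We prove

$$G\cap(V\setminus J)\subseteq G_d\quad\Longrightarrow\quad G\cap V\subseteq G_{d+8}.\tag{1}$$

The theorem follows by induction down the $\mathcal J$-order.

Assume the premise of (1). Call an atom *critical* if it lies in $J$ and has an argument in $J$. A noncritical atom over $G$ that lies in $V$ belongs to $G_{d+1}$, since all its arguments are in $G\cap(V\setminus J)$.

Critical atoms have the following properties.

- A critical $b^\omega$ is in $\Omega$, and a critical $b^{\omega^*}$ is in $\Omega^*$.
- A critical shuffle $t$ is in $\Omega\cap\Omega^*$, because $t=t^\omega=t^{\omega^*}$.
- For a critical $\langle g,P\rangle$ we have $P\subseteq\Omega$. Indeed, the members of a stable set are $\mathcal L$-equivalent and equal their own $\omega$-powers.

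Call $z\in J$ a *corner* if it is $\mathcal L$-equivalent to a member of $\Omega$ and $\mathcal R$-equivalent to a member of $\Omega^*$. By Lemma 9 there is at most one corner. We can therefore choose $m\in\{d+1,d+5\}$ such that

$$\text{any corner in }G_{m+4}\text{ already belongs to }G_m.\tag{2}$$

Indeed, if $m=d+1$ fails, then the corner is in $G_{d+5}$, and $m=d+5$ works.

**Step 1.** *If $a\in G_{m+3}\cap J$ and $a^\omega\in J$, then $a^\omega\in G_{m+1}$.*

Induct on the least $j$ with $a\in G_j$. The case $j\le m$ is immediate.

Otherwise $a$ is a finite product of elements of $G_m$ and atoms over $G_{j-1}$. Isolate the first factor outside $G_m$:

$$a=xty,\qquad x\in G_m,\quad y\in G_j.$$

Here $t$ is an atom over $G_{j-1}$. It lies in $V\setminus G_{d+1}$, so it is critical.

*Case 1: $t=b^\omega$ or $t=\langle g,P\rangle$.* In the first situation put $g=t$. In both situations $g\in\Omega$ and $t\in gS$. Also $g$ is the $\omega$-power of an element of $G_{j-1}\cap J$, namely $b$ or $g$ itself. By induction, $g\in G_{m+1}$.

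Since $a^\omega=xtya^\omega\in xgS$, the element $xg$ lies in $J$. By (G1) and Lemma 9,

$$xg\mathrel{\mathcal R}a^\omega,\qquad xg\mathrel{\mathcal L}g\mathrel{\mathcal L}a^\omega.$$

Hence $a^\omega=xg\in G_{m+1}$.

*Case 2: $t$ is an $\omega^*$-power or a shuffle.* Then $t\in\Omega^*$. Put $z=tya^\omega$, which is in $G_{m+4}$. Since $a^\omega=xz$, we have $z\in J$. By (G1), $z\mathrel{\mathcal R}t$ and $z\mathrel{\mathcal L}a^\omega$. So $z$ is a corner, and (2) gives $z\in G_m$. Hence $a^\omega=xz\in G_m$.

**Step 2.** *An atom over $G_{m+3}$ that lies in $V$ and has the form $a^\omega$, $P^\eta$ or $\langle g,P\rangle$ belongs to $G_{m+2}$.*

We may assume the atom is critical. Step 1 handles $a^\omega$. A critical shuffle is a corner in $G_{m+4}$, so it is in $G_m$. For a critical $\langle g,P\rangle$, Step 1 gives $f=f^\omega\in G_{m+1}$ for every $f\in P$. So the atom is in $G_{m+2}$.

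**Step 3.** *If $a\in G_{m+3}$ and $a^{\omega^*}\in V$, then $a^{\omega^*}\in G_{m+3}$.*

We may assume the atom is critical and $a\notin G_{m+2}$. Then $a=xty$, where $x,y\in G_{m+3}$ and $t\notin G_{m+2}$ is an atom over $G_{m+2}$. The atom $t$ is critical, and by Step 2 it is an $\omega^*$-power. So $t\in\Omega^*$.

From $a^{\omega^*}=a^{\omega^*}xty$ we obtain $ty\in J$ and

$$ty\mathrel{\mathcal L}a^{\omega^*},\qquad ty\mathrel{\mathcal R}t\mathrel{\mathcal R}a^{\omega^*}.$$

Hence $a^{\omega^*}=ty\in G_{m+3}$.

**Conclusion.** All factors of a product in $V$, and all arguments of an atom in $V$, are themselves in $V$. By Steps 2 and 3, an atom over $G_{m+3}$ that lies in $V$ belongs to $G_{m+3}$. Induction on $j$ now gives $G_j\cap V\subseteq G_{m+3}$ for every $j$. Since $m+3\le d+8$, this proves (1). ∎

The $\mathcal J$-order of $M^n$ is the coordinatewise order. So a strict chain has at most $n(|M|-1)+1\le n|M|$ members, and

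$$G=G_{8n|M|}.\tag{3}$$

## 4. Proof of Theorem 1

### Reduction to membership in $G$

Treat the Boolean connectives as modalities. Let $\psi_1,\dots,\psi_\ell=\varphi$ be the subformulas of $\varphi$. For each $\psi_i=O(\psi_{i_1},\dots,\psi_{i_p})$, impose the constraint

$$\forall x\,\bigl(x\in X_i\leftrightarrow\mu_O(x,X_{i_1},\dots,X_{i_p})\bigr).$$

Add the constraint $\chi\wedge X_\ell\ne\emptyset$. There are $n\le\ell+1$ constraints. The formula $\varphi$ is satisfiable over the given class iff some word over $\{0,1\}^\ell$ with domain in $\mathcal K$ satisfies all of them.

Each constraint is an instance of one of finitely many fixed formulas. Choose $k$ and $r$ bounding their quantifier ranks and numbers of free variables. Put $M=M_{k,r}$ and $S=M^n$. The monoid $M$ and the finite tables of its operations depend only on $\mathcal O$ and $\chi$. They are constants of the algorithm.

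For each constraint, list the $r$ coordinates of $\{0,1\}^\ell$ that it reads, padding the list if necessary. Map a letter $a\in\{0,1\}^\ell$ to the tuple $\tau(a)\in S$ whose $j$-th entry is the type of the one-point word formed by the bits on the $j$-th list. Let $A$ be the range of $\tau$.

For a word $w$, the $j$-th entry of the product of $\tau(w)$ is the type of the corresponding projection of $w$. It therefore determines whether constraint $j$ holds. Let $F\subseteq S$ be the set of tuples for which all constraints hold. By Lemma 8 and (3),

$$\varphi\text{ is satisfiable}\iff F\cap G_{8n|M|}\neq\emptyset.$$

Elements of $S$ take $O(\ell)$ bits. Membership in $F$ is decidable in space $O(\ell)$, and so is membership in $A$, by enumerating letters.

### Atoms have short presentations

All operations act coordinatewise. In particular, if $P_i$ is the $i$-th projection of $P$, then

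$$(P^\eta)_i=(P_i)^\eta,\qquad \langle f,P\rangle_i=\langle f_i,P_i\rangle.$$

Keep one member of $P$ for each value in each projection, and keep $f$ in the second case. This preserves the value of the atom, and it preserves stability. So only sets $P$ with at most $n|M|+1$ members are needed. Such a set takes $O(\ell^2)$ bits.

### The algorithm

We test $s\in G_j$ recursively. Consider the graph on $S$ with an edge $u\to ut$ whenever $t\in A$, or $j>0$ and $t$ is an atom over $G_{j-1}$. Then $s\in G_j$ iff $s$ is reachable from $1$. Savitch's algorithm decides this in space $O(\ell^2)$, plus the space for one edge test.

To test an edge, enumerate the members of $A$ and the short presentations of atoms. Check stability where it is required, and evaluate the atom from the tables. Test its arguments for membership in $G_{j-1}$ one at a time, reusing space.

Each recursion level adds $O(\ell^2)$ space, and there are $8n|M|+1=O(\ell)$ levels. Running this test for all $s\in F$ takes space $O(\ell^3)$.

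### The listed classes

Every ordinal below $\omega_2$ belongs to $\mathcal K$. This follows by induction, since a limit ordinal below $\omega_2$ is an $\omega$-sum or an $\omega_1$-sum of smaller ordinals. Members of $\mathcal K$ have cardinality at most $\aleph_1$. So its well-ordered members are exactly the ordinals below $\omega_2$.

By induction on $\mathcal K$, every uncountable member embeds $\omega_1$. Within $\mathcal K$, countability is therefore expressed by the MSO sentence "every nonempty subset without a maximum has a cofinal subset of order type $\omega$".

This defines the countable chains, the countable ordinals and $\mathbb Q$. It also defines $\omega_1$, as the uncountable well-order whose proper initial segments are countable. ∎

## 5. Proof of Theorem 2

### Upper bound

Add the mirror image of $\langle f,P\rangle$ as a fifth kind of atom. With the mirror images of Lemmas 5–7, the proof of Lemma 8 applies to $\mathcal K^\pm$.

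The reduction and the short presentations of Section 4 are unchanged. Compute $G$ by saturation. There are at most $|S|=2^{O(\ell)}$ rounds, each examining $2^{O(\ell^2)}$ products and presentations. This takes exponential time.

By Hausdorff's theorem, the scattered chains are generated from the chains with at most one point by sums indexed by ordinals and reversed ordinals. For a chain of cardinality at most $\aleph_1$, these ordinals can be taken below $\omega_2$. So the scattered chains of cardinality at most $\aleph_1$ are exactly the scattered members of $\mathcal K^\pm$. Scatteredness is MSO-definable, so the upper bound covers this class.

### Three modalities

A *club below $x$* is a cofinal subset $C$ of $(-\infty,x)$ with the following property: every nonempty subset of $C$ that has an upper bound less than $x$ has a supremum in the chain, and this supremum belongs to $C$.

Let $\mathsf Lp$ hold at $x$ iff both of the following hold:

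- $(-\infty,x)$ is nonempty, has no maximum, and has no cofinal subset of order type $\omega$;
- $p$ holds throughout some club below $x$.

Let $\mathsf R$ be the mirror image of $\mathsf L$. Let $\Box p$ mean that $p$ holds everywhere. All three modalities are MSO-definable.

Under the first condition, two clubs below $x$ intersect in a club below $x$. For cofinality, take an increasing $\omega$-sequence alternating between them and pass to its supremum. Consequently, in any chain, the sets $p$ for which $\mathsf Lp$ holds at $x$ form either the empty family or a proper filter. The same holds for $\mathsf R$.

### The reduction

Fix an alternating polynomial-space machine accepting an EXPTIME-complete language [4]. We may assume that all its computations halt and that each nonhalting configuration $c$ has two successors, $\mathrm{succ}_0(c)$ and $\mathrm{succ}_1(c)$.

For a given input, encode configurations by bit strings of polynomial length. The successor functions and the predicates "halting", "rejecting" and "universal" have polynomial-size Boolean circuits, which we regard as DAG formulas.

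Use tuples of propositions $c$ and $d$ for a configuration and its parent, and a proposition $b$ for the branch taken. For $\mathsf B\in\{\mathsf L,\mathsf R\}$, let $\mathrm{Step}_{\mathsf B}$ be

$$\mathsf B\bigl(c=\mathrm{succ}_b(d)\bigr)\ \wedge\ \bigwedge_i\bigl((c_i\to\mathsf Bd_i)\wedge(\neg c_i\to\mathsf B\neg d_i)\bigr)\ \wedge\ \bigl(\mathrm{univ}(c)\to\neg\mathsf Bb\wedge\neg\mathsf B\neg b\bigr).$$

The following formula is computable in polynomial time:

$$\varphi=(c=c_{\rm init})\wedge\Box\Bigl(\neg\mathrm{rej}(c)\wedge\bigl(\mathrm{halt}(c)\vee\mathrm{Step}_{\mathsf L}\vee\mathrm{Step}_{\mathsf R}\bigr)\Bigr).$$

*Suppose $\varphi$ has a model on any chain.* Let $x$ carry a nonhalting configuration. One of the two proper filters at $x$ contains the set

$$Y=\{y:d(y)=c(x)\text{ and }c(y)=\mathrm{succ}_{b(y)}(c(x))\}.$$

So $Y$ is nonempty. If $c(x)$ is universal, both values of $b$ occur on $Y$, since otherwise $\mathsf Bb$ or $\mathsf B\neg b$ would hold at $x$.

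No point carries a rejecting configuration. By induction on the height of its computation tree, every reachable configuration that labels a point leads to acceptance. In particular the input is accepted.

*Suppose the input is accepted.* Take a finite accepting tree, with one child at existential nodes and two at universal nodes. For a node $v$, let $[v]$ be a point labelled with its configuration, its parent's configuration and its branch bit. At the root the last two are arbitrary.

We define a word $W_L(v)$ ending in $[v]$ and a word $W_R(v)$ beginning with $[v]$. At a leaf both are $[v]$. Otherwise choose a sequence $(v_i)_{i<\omega_1}$ of children of $v$ in which each child occurs stationarily often, and put

$$W_L(v)=\Bigl(\sum_{i\in\omega_1}W_R(v_i)\Bigr)+[v],\qquad W_R(v)=[v]+\sum_{i\in\omega_1^*}W_L(v_i).$$

In any word containing $W_L(v)$ as an interval, the first points of the blocks $W_R(v_i)$ form a club below $[v]$. Every other club below $[v]$ meets it in a club set of indices, and so contains a copy of each child. Thus $\mathrm{Step}_{\mathsf L}$ holds at $[v]$. Symmetrically, $\mathrm{Step}_{\mathsf R}$ holds at the first point of $W_R(v)$.

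Every point of $W_L(\text{root})$ is a leaf or is the point $[v]$ of one of these intervals. Hence this word satisfies $\varphi$ at its last point. Its domain is scattered and has cardinality at most $\aleph_1$. ∎

## 6. Shortest ordinal models

### Runs

We use a variant of the automaton of [6] with one bit per temporal subformula.

Fix a finite set of propositions. A finite set $T$ of until and since formulas is *closed* if it contains the temporal subformulas of its members. A *$T$-colour* is a truth assignment to the propositions and the members of $T$. It extends to their Boolean combinations.

A colour is an *event* for $\psi\,\mathsf U\,\psi'$ if it satisfies $\neg\psi\vee\psi'$. It is an event for $\psi\,\mathsf S\,\psi'$ if it satisfies $\neg\psi$.

A *run* of length $\lambda$ consists of colours $c_x$ for $x<\lambda$ and states $q_x\in\{0,1\}^T$ for $x\le\lambda$, subject to three rules.

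- **(R1)** For $\theta=\psi\,\mathsf U\,\psi'$: $c_x(\theta)=q_{x+1}(\theta)$ and $q_x(\theta)=c_x(\psi'\vee(\psi\wedge\theta))$.
- **(R2)** For $\theta=\psi\,\mathsf S\,\psi'$: $c_x(\theta)=q_x(\theta)$ and $q_{x+1}(\theta)=c_x(\psi'\vee(\psi\wedge\theta))$.
- **(R3)** For a limit $\delta\le\lambda$, let $E(\delta)$ be the set of members of $T$ with events cofinally below $\delta$. The bit of each $\theta\notin E(\delta)$ is eventually equal to $q_\delta(\theta)$ below $\delta$. For each since formula $\theta\in E(\delta)$, $q_\delta(\theta)=0$.

Runs with matching end states can be concatenated. On a stretch without events for $\theta$, its bit is constant if $\theta$ is an until formula, and nondecreasing if $\theta$ is a since formula. This follows by transfinite induction.

Call a run *complete* if the since-bits of $q_0$ and the until-bits of $q_\lambda$ are all $0$.

**Lemma 11.** A nonempty sequence of colours lists the actual truth values in an ordinal model iff it is the colour sequence of a complete run.

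*Proof.* Given any sequence of colours, define bits $\hat q_x$ as follows, reading $\psi$ and $\psi'$ from the colours.

- $\hat q_x(\psi\,\mathsf U\,\psi')=1$ iff $\psi'$ holds at some $y\ge x$ with $\psi$ throughout $[x,y)$.
- $\hat q_x(\psi\,\mathsf S\,\psi')=1$ iff $\psi'$ holds at some $y<x$ with $\psi$ throughout $(y,x)$.

By induction on subformulas, the colours are the actual truth values iff, at every $x$, we have $c_x(\theta)=\hat q_{x+1}(\theta)$ for untils and $c_x(\theta)=\hat q_x(\theta)$ for sinces. In that case the definitions show that $\hat q$ gives a complete run.

Conversely, in a complete run $q=\hat q$. For an until formula, both bits at $x$ equal the value of $\psi'$ at the first event at or after $x$, or $0$ if there is none. For a since formula, both start at $0$ and obey the same transfinite recursion. ∎

Call two runs *equivalent* if they have the same first state, the same last state and the same set of colours.

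**Lemma 12.** A run with $|E(\delta)|\le j$ at all its limits is equivalent to a run of length less than $\omega^{j+1}$.

*Proof.* Induct on the length $\lambda$, for all $j$ simultaneously. Length $0$ is trivial. At a successor length, shorten the prefix and append the last step.

Let $\lambda$ be a limit and $E=E(\lambda)$. Choose $\gamma<\lambda$ such that:

- every colour of the run occurs before $\gamma$;
- from $\gamma$ on, formulas outside $E$ have no events and have constant bits;
- the state $q_\gamma$ recurs cofinally.

If $E=\emptyset$, then $q_\gamma=q_\lambda$. Apply induction to the prefix of length $\gamma$.

If some limit $\delta\in(\gamma,\lambda)$ has $E(\delta)=E$, cut the run at $\delta$ and replace $q_\delta$ by $q_\lambda$. This respects (R3). Apply induction to the resulting shorter equivalent run.

In the remaining case $j\ge1$, and $E(\delta)\subsetneq E$ for every limit $\delta\in(\gamma,\lambda)$. Choose $\gamma'\in(\gamma,\lambda)$ such that $q_{\gamma'}=q_\gamma$ and every member of $E$ has an event in $[\gamma,\gamma')$. By induction, the prefix up to $\gamma$ is equivalent to a run $\pi$ of length less than $\omega^{j+1}$. The part from $\gamma$ to $\gamma'$ is equivalent to a loop $\rho$ of length less than $\omega^j$.

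Exactly the members of $E$ have events in $\rho$. The other bits are monotone along $\rho$ and agree at its ends, so they are constant. Hence $\pi\rho^\omega$, with last state $q_\lambda$, is an equivalent run. Its length is less than $\omega^{j+1}$. ∎

**Lemma 13.** Let $|T|=m$. Every run can be replaced by a run with the same first and last states, no new colours, and length less than $\omega^m\cdot2$. If $T$ has no since formula, the length can be made at most $\omega^m$. If $m=0$, it can be made $0$.

*Proof.* For $m=0$ there is only one state, so the empty run works.

Let $m\ge1$. Call a limit $\delta$ *full* if $E(\delta)=T$. By Lemma 12, a run without full limits is equivalent to one of length less than $\omega^m$.

Otherwise let $\delta$ be the first full limit and $\delta'$ the last. The last exists because a limit of full limits is full. Choose $\gamma<\gamma'<\delta$ with $q_\gamma=q_{\gamma'}$ such that every member of $T$ has an event in $[\gamma,\gamma')$.

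Shorten the prefix up to $\gamma$ and the loop from $\gamma$ to $\gamma'$ to equivalent runs $\pi$ and $\rho$ of length less than $\omega^m$. Then $\pi\rho^\omega$ has length at most $\omega^m$ and ends in a full limit. Rule (R3) permits there any state whose since-bits are $0$.

If $T$ has no since formula, put the required last state there. Otherwise put $q_{\delta'}$ there and continue with the part after $\delta'$. That part has no full limit, so it can be shortened to length less than $\omega^m$. ∎

### Upper bounds in Theorem 3

**Claim.** Let $T$ be closed with $|T|=n$, and let $x$ be a position of an ordinal model. There is a model with the same $T$-colours on $[0,x]$ and length at most

$$x+1+(\lambda_{n-1}+1)+\dots+(\lambda_0+1),$$

where $\lambda_0=0$ and $\lambda_i<\omega^i\cdot2$. If $T$ has no since formula, we can take $\lambda_i\le\omega^i$.

*Proof.* Induct on $n$. For $n=0$, truncate the model after $x$.

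For $n>0$, choose $\theta\in T$ that is not a proper subformula of any member of $T$. Then $T'=T\setminus\{\theta\}$ is closed.

If $\theta$ is a since formula, its values on $[0,x]$ are determined by the $T'$-colours there. Apply induction to $T'$.

Let $\theta=\psi\,\mathsf U\,\psi'$. Being an event for $\theta$ is a property of $T'$-colours. The values of $\theta$ on $[0,x]$ are determined by the $T'$-colours on $[0,x]$ together with the $T'$-colour of the first event after $x$, or the absence of such an event.

If there is no such event, apply Lemma 13 to the $T'$-run from $x+1$ to the end. This introduces no event, and Lemma 11 gives the required model.

If the first event is at $y$, apply Lemma 13 to the $T'$-run from $x+1$ to $y$. By Lemma 11 we obtain a model with the same $T'$-colours on $[0,x]$. Its first event after $x$ has the same $T'$-colour as before and is at $y'=x+1+\lambda_{n-1}$. Now apply induction to $T'$ and $y'$. ∎

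Take $x=0$, and let $T$ be the set of temporal subformulas of $\varphi$. For $n\ge2$, we have $1+\lambda_{n-1}<\omega^{n-1}\cdot2$, and the remaining terms sum to less than $\omega^{n-1}$. This proves part 1. Substituting $\lambda_i\le\omega^i$ and $\lambda_0=0$ gives $\Lambda_n$, which proves part 2.

### Lower bound in Theorem 3

For $i<n$, put $e_i=p_i\wedge\bigwedge_{j<n,\,j\ne i}\neg p_j$ and $e_{<i}=\bigvee_{j<i}e_j$. Define

$$\Phi_0=\top,\qquad \Phi_{i+1}=\Phi_i\wedge\bigl((\Phi_i\wedge e_{<i})\ \mathsf U\ (\Phi_i\wedge e_i)\bigr).$$

The formula $\Phi_n$ has $n$ temporal subformulas.

It has a model on $\omega^n$. Label each $z>0$ with $p_i$, where $i$ is the least exponent in the Cantor normal form of $z$. By induction $\Phi_{i+1}$ holds at every $x$, with witness $x+\omega^i$.

Now suppose $\Phi_{i+1}$ holds at $x$ in any ordinal model, and let $y$ witness its outer until. We show by induction that $y\ge x+\omega^i$. This is clear for $i=0$.

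For $i>0$, the formula $\Phi_i$ holds throughout $[x,y]$. At any $z\in[x,y)$ it has a witness $z'\ge z+\omega^{i-1}$. All points of $(z,z']$ satisfy $e_{<i}$, whereas $y$ satisfies $e_i$. So $z'<y$. Iterating from $x$ gives $y>x+\omega^{i-1}\cdot k$ for every finite $k$, and hence $y\ge x+\omega^i$.

Starting from $\Phi_n$ at $0$ and following successive witnesses, we reach a position at least $\omega^{n-1}+\dots+\omega+1$. So every model has length at least $\Lambda_n$. By part 2, the shortest has length exactly $\Lambda_n$. ∎

### Proof of Corollary 4

Countable $\alpha$ are covered by [6]. For uncountable $\alpha$ we use the following pumping result of Huschenbett, Kartzow and Schlicht [9], stated in [10, Propositions 9 and 10].

Consider an ordinal automaton with at most $m$ states over a one-letter alphabet, whose limit transitions depend on the set of cofinally occurring states. Between any two given states:

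- if $\beta\ge1$ has countable cofinality, there is a run of length $\omega^m\beta$ iff there is one of length $\omega^m$;
- if $\beta$ has uncountable cofinality, there is a run of length $\beta$ iff there is one of length $\omega_1$.

The complete runs whose first colour satisfies $\varphi$ correspond to the accepting runs of such an automaton. It stores the previous colour in its state at successor positions, and checks $\varphi$ on its first step.

Write $\alpha=\beta+\rho$, where $\beta$ is a nonzero multiple of $\omega^\omega$ and $\rho<\omega^\omega$. Note that $\omega^m\beta=\beta$ and $\omega^m\omega^\omega=\omega^\omega$.

If $\beta$ has countable cofinality, then $\alpha$ and $\omega^\omega+\rho$ have the same satisfiable formulas, and [6] applies.

Otherwise $\alpha$ and $\omega_1+\rho$ have the same satisfiable formulas. The chain $\omega_1+\rho$ is MSO-definable within $\mathcal K$, because $\omega_1$ and each $\rho<\omega^\omega$ are. Apply Theorem 1, conjoining $\neg(\top\,\mathsf S\,\top)$ to require truth at position $0$. ∎

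**Remark.** The algorithm of Section 4 decides membership in a subalgebra of a power of a fixed finite algebra. For general finite algebras this problem can be EXPTIME-complete [11]. Theorem 10 is what makes polynomial space sufficient for the algebras considered here.
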